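\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\title{Existence and uniqueness for discounted tree sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}_}
\newcommand{\eps}{\varepsilon}
\renewcommand{\a}{\alpha}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\begin{abstract}
We give a necessary and sufficient condition for the equation $X\stackrel{d}{=}B+\sup_i A_iX_i$ to have a solution, and we find all its solutions. For trees of finite mean degree and non-arithmetic weights without an atom at $1$, this settles Open Problem 31 of Aldous and Bandyopadhyay. The dependence between $B$ and the weights is arbitrary.

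The proofs use renewal estimates in which slow variation replaces integrability. We also obtain the tail of the smallest solution in the boundary case, where it contains a de Haan function.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Renewal theorems on trees}
Let $A_1,A_2,\ldots$ be nonnegative random weights. If the variables $X_i\geq0$ are i.i.d., independent of the weights and have tail $u$, then $\sup_iA_iX_i$ has tail
\begin{equation}\label{defT}
Tu(x)=\E\Big[1-\prod_i\big(1-u(x/A_i)\big)\Big],\qquad x>0.
\end{equation}
Tails of suprema over weighted trees therefore satisfy $u\geq Tu$. Let $\a$ be the smallest root of $\E\sum_iA_i^\a=1$. After Cram\'er's change of measure, $f(y)=e^{\a y}u(e^y)$ solves a renewal equation
\begin{equation}\label{reneq}
f(y)=\E f(y+S_1)+\psi(y)
\end{equation}
for a certain random walk $(S_n)$. The usual analysis of \eqref{reneq} asks for integrability properties of $\psi$ which are lost in critical situations.

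For a single weight, Damek and Ko{\l}odziejek \cite{DK} showed that these properties can be traded for slow variation. A slowly varying function is nearly constant on bounded windows, where Blackwell's theorem applies, and Potter's bounds control it elsewhere. In this way they found the tail of the solution to $R\stackrel{d}{=}\max\{AR,B\}$ when the index of $B$ equals the Cram\'er exponent of $A$. The tail of $B$ gives the main part of $\psi$ and produces a de Haan function, while the rest is governed by the much lighter variable $\min\{AR,B\}$.

Here we carry this idea over to trees, where a slowly varying function is present whatever $B$ may be. Indeed, $T$ has a fixed point $w(x)=x^{-\a}\ell(x)$ with $\ell$ slowly varying. We prove that every tail with $u\geq Tu$ satisfies $u=O(w)$ (Theorem \ref{comp}). For a centred walk we also solve \eqref{reneq} when $\int_y^\infty\psi(t)\dd t$ is not integrable in $y$ (Theorem \ref{centred}).

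\subsection{Discounted tree sums}
Consider the equation
\begin{equation}\label{main}
X\stackrel{d}{=}B+\sup_{i\geq1}A_iX_i,
\end{equation}
where $B\geq0$ and the $X_i$ are i.i.d.\ copies of $X$, independent of $(B,A_1,A_2,\ldots)$. By a solution we mean a law on $[0,\infty)$. Attach independent copies of $(B,A_1,A_2,\ldots)$ to the vertices of a tree, and let $\Pi_v$ be the product of the weights on the path to $v$. Put
\begin{equation}\label{defD}
\Sigma(\xi)=\sum_{v\in\xi}\Pi_vB_v,\qquad D=\sup_\xi\Sigma(\xi),\qquad R=\sup_v\Pi_vB_v,
\end{equation}
where $\xi$ runs over the rays. Iterating \eqref{main} shows that a solution exists if and only if $D<\infty$ a.s., and that $D$ is then the smallest one.

Athreya \cite{Ath} studied a constant discount factor. He proved existence when $\P(B>x)=O(x^{-\beta})$ for some $\beta>\a$, and noticed that uniqueness may fail. Aldous and Bandyopadhyay \cite{AB} treated random weights by a contraction argument. They asked about existence and uniqueness beyond its range \cite[Open Problem 31]{AB}. The strongest result known to us is the partial solution of A\"id\'ekon, Hu and Shi \cite{AHS}. When $\P(B>x)=x^{-\beta+o(1)}$, they show that $D$ is finite if $\beta>\a$, and infinite on survival if $\beta<\a$. This comparison of exponents does not decide the case $\beta=\a$, which is the tree counterpart of the regime of \cite{DK}.

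Assume that $\E\sum_iA_i^\theta<\infty$ for some $\theta<\a$, as is the case when the mean degree is finite. We prove (Theorem \ref{exist}) that
\[
D<\infty\ \mbox{a.s.}\iff R<\infty\ \mbox{a.s.}\iff \E h(B/b)<\infty\ \mbox{ for some }b>0,
\]
where $h$ is a deterministic function which depends only on the law of the weights. Under the usual $L\log L$-type conditions on the weights, the test reads
\[
\E B^\a<\infty.
\]
Without them this moment condition is still sufficient, but need not be necessary.

In the non-arithmetic case the solution is never unique. The distribution functions of the solutions are exactly (Theorem \ref{all})
\begin{equation}\label{Fc}
F_c(x)=\E\Big[\exp\Big(-c\int(x-\Sigma(\xi))^{-\a}\mu(\dd\xi)\Big);\,D\leq x\Big],\qquad c\geq0,
\end{equation}
where $\mu$ is the cascade measure on rays and $F_0$ is the law of $D$. Finally, let $S_1$ be centred with variance $\sigma^2$, and let $\E B^\a<\infty=\E B^\a\log_+B$. Under the $L\log L$-type conditions we obtain (Theorem \ref{tail})
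\[
x^\a\P(D>x)\sim\frac{2}{\a\sigma^2}\int_1^x\E[B^\a;B>t]\frac{\dd t}{t}\to\infty.
\]
No regular variation of $B$ is needed. The laws that we do not cover are listed in Remark \ref{scope}.

\subsection{Perpetuities and related recursions}
When the tree is a single ray, $D$ is a perpetuity and $\log R$ is the supremum of a perturbed random walk. Goldie and Maller \cite{GM} gave an integral test for the convergence of perpetuities, and Theorem \ref{exist} is a branching version of it. The new difficulty is that uncountably many rays must be controlled with no room to spare in the exponent.

Pure power tails are known when $B$ has enough moments. Jelenkovi\'c and Olvera-Cravioto \cite{JOC} obtained them for several recursions on trees when $\E\sum_iA_i^s=1$ has a second root. The centred case is treated in \cite{BKo} for sums and in \cite{Mas} for maxima. The use of \eqref{reneq} with a centred walk goes back to Durrett and Liggett \cite{DL}.

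\section{Preliminaries}
The letters $c,C$ denote positive constants which may change from line to line, except that $c$ is the parameter in \eqref{Fc} and \eqref{homog}.

\subsection{Regular variation}
Let $\ell$ be positive, nondecreasing and slowly varying. Potter's bound \cite[Theorem 1.5.6]{BGT} says that for every $\delta>0$,
\begin{equation}\label{potter}
\ell(tx)\leq C_\delta\,t^\delta\ell(x),\qquad t,x\geq1.
\end{equation}
A \emph{tail function} is a nonincreasing $u\colon(0,\infty)\to[0,1]$ which tends to $0$ at infinity. For any function $u$ on $(0,\infty)$ we set $u(\infty)=0$ and $\widehat u(y)=e^{\a y}u(e^y)$.

\subsection{Renewal theory}
We use standard facts from \cite[Chapters XI, XII, XVIII]{Fel}. Let $(S_n)$ be a random walk with $S_0=0$ and $\P(S_1=0)<1$. Let $H^+$ be the renewal measure of its strict ascending ladder heights, and $H^-$ that of the absolute values of its weak descending ladder heights. Both measures are bounded on unit intervals.

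For $y\geq0$ let $\tau=\inf\{n:y+S_n<0\}$ and $G(y,\cdot)=\sum_n\P(y+S_n\in\cdot\,,\ \tau>n)$. Splitting a path at its last minimum and using duality, we get
\begin{equation}\label{green}
\int g(t)G(y,\dd t)=\int_{[0,y]}\int_{[0,\infty)}g(y-z+z')H^+(\dd z')H^-(\dd z).
\end{equation}
Hence
\begin{equation}\label{greenb}
G(y,[t,t+1])\leq C(1+\min\{y,t\}),\qquad y,t\geq0.
\end{equation}

Suppose that $\E S_1\geq0$ and $\E e^{\kappa S_1}<\infty$ for some $\kappa>0$. Then $\nu=\inf\{n:S_n>1\}$ is finite a.s. For $t\geq1$, \eqref{greenb} applied to $(-S_n)$ gives
\begin{equation}\label{over}
\P(S_\nu>t)\leq Ce^{-\kappa t}\,\E\sum_{n<\nu}e^{\kappa S_n}\leq Ce^{-\kappa t}.
\end{equation}
In particular the ascending ladder heights have finite mean, so $\inf_{t\geq0}H^+([t,t+K])>0$ for some $K$. Since $G(0,\cdot)\geq H^+$, every finite $g\geq0$ with $e^{-\a t}g(t)$ nonincreasing satisfies
\begin{equation}\label{lower}
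\int g(t)G(0,\dd t)<\infty\quad\Longrightarrow\quad\int_0^\infty g(t)\dd t<\infty.
\end{equation}

If $\E S_1=0$ and $\sigma^2=\E S_1^2<\infty$, the means $m^\pm$ of the two ladder heights are finite and $m^+m^-=\sigma^2/2$. Moreover, $\tau<\infty$ a.s., and optional stopping gives
\begin{equation}\label{ost}
\sup_n\E[y+S_n;\,\tau>n]\leq y+\E|y+S_\tau|<\infty.
\end{equation}

\subsection{Weighted trees}
Let $\V=\bigcup_{n\geq0}\N^n$. Its vertices carry i.i.d.\ \emph{labels} $(B_v,A_1(v),A_2(v),\ldots)$, and $\Pi_\varnothing=1$, $\Pi_{vi}=\Pi_vA_i(v)$. Rays are elements of $\N^\N$. We write $v'\prec v$ if $v'$ is a strict ancestor of $v$. If $\Phi$ is a function of the labels, $\Phi_v$ is the same function evaluated on the subtree rooted at $v$.

A \emph{stopping line} is a random antichain $\cL$ such that $\{v\in\cL\}$ depends only on the labels of the strict ancestors of $v$. Given the labels outside the subtrees rooted at $\cL$, these subtrees are independent copies of the whole tree \cite{Jag}.

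Let $\varphi(s)=\E\sum_iA_i^s\Ind{A_i>0}$ for $s\geq0$. We use the following conditions:
\begin{itemize}
\item[(A-1)] $\varphi(0)\in(1,\infty]$,
\item[(A-2)] $\varphi(s)\leq1$ for some $s>0$, and $\a$ is the smallest such $s$,
\item[(A-3)] $\varphi(\theta)<\infty$ for some $\theta\in(0,\a)$.
\end{itemize}
The number $\a$ exists by Fatou's lemma. By convexity, (A-3) is automatic if $\varphi(0)<\infty$.

Under (A-1) and (A-2), let $(S_n)$ be the random walk with
\[
\P(S_1\in\cdot)=\varphi(\a)^{-1}\E\sum_iA_i^\a\Ind{-\log A_i\in\cdot}.
\]
Then $\P(S_1=0)<1$. If $v_j$ denotes the ancestor of $v$ in generation $j$, then for $g\geq0$,
\begin{equation}\label{mto}
\E\sum_{|v|=n}\Pi_v^\a\,g(-\log\Pi_{v_1},\ldots,-\log\Pi_{v_n})=\varphi(\a)^n\,\E g(S_1,\ldots,S_n).
\end{equation}
Since $\sum_{|v|=n}\Pi_v^\a$ is a nonnegative supermartingale, $\sup_v\Pi_v<\infty$ a.s.

Assume (A-3) as well. Then $\varphi(\a)=1$ and $1<\E e^{tS_1}=\varphi(\a-t)<\infty$ for $0<t\leq\kappa:=\a-\theta$. Thus $\E S_1\in[0,\infty)$, and \eqref{over} and \eqref{lower} apply.

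We need the following results on the smoothing transform, valid under (A-1)--(A-3); see \cite{ABM,AM}, which extend \cite{DL,BK}. There is a finite function $Z\geq0$ of the weights, unique up to a constant factor, such that $\P(Z>0)>0$ and $Z=\sum_{|v|=n}\Pi_v^\a Z_v$ a.s.\ for all $n$. The function
\[
w(x)=1-\E\exp(-x^{-\a}Z)=:x^{-\a}\ell(x)
\]
satisfies $Tw=w$, and $\ell$ is nondecreasing and slowly varying. If $S_1$ is non-arithmetic, the tail functions with $Tu=u$ are exactly
\begin{equation}\label{homog}
u(x)=1-\E\exp(-cx^{-\a}Z),\qquad c\geq0.
\end{equation}
The one-sided continuity assumed in \cite{ABM} is no restriction, since the right-continuous version of a fixed point is again a fixed point.

We fix $Z$. Let $\mu$ be the measure on rays which gives mass $\Pi_v^\a Z_v$ to the rays through $v$. By the monotone density theorem,
\begin{equation}\label{ell1}
\ell_1(x):=\E\big[Z\exp(-x^{-\a}Z)\big]\sim\ell(x),\qquad x\to\infty.
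\end{equation}
Also $\ell_1\leq\ell$, because $ze^{-z}\leq1-e^{-z}$.

Finally, let $u$ be any Borel function with values in $[0,1]$, and let $p_i=u(x/A_i)$. Then
\begin{equation}\label{first}
Tu(x)=\E\sum_ip_i\prod_{j<i}(1-p_j),\qquad\mbox{and we put}\quad \Delta u(x)=\E\sum_ip_i\Big(1-\prod_{j<i}(1-p_j)\Big).
\end{equation}
Both $T$ and $\Delta$ are monotone in $u$ and commute with dilations. For $\eps\in[0,1]$ we have $T(\eps u)\geq\eps Tu$ and $\Delta(\eps u)\leq\eps\Delta u$. By \eqref{mto},
\begin{equation}\label{lin}
\widehat{Tu}(y)+\widehat{\Delta u}(y)=\E\,\widehat u(y+S_1).
\end{equation}

\section{Renewal Theorems}
The first theorem compares an arbitrary supersolution with $w$. Nothing is assumed about the size of $u-Tu$.

\begin{theorem}\label{comp}
Assume {\rm(A-1)--(A-3)}. Let $u$ be a tail function with $u\geq Tu$. Then $u(x)=O(w(x))$ as $x\to\infty$. If moreover $T^nu\to0$ pointwise, then $u(x)=o(w(x))$.
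\end{theorem}

For $\psi\in L^1(0,\infty)$ and $y\geq0$ let
\[
J\psi(y)=\int_0^\infty\min\{y,t\}\psi(t)\dd t=\int_0^y\int_s^\infty\psi(t)\dd t\,\dd s.
\]
For a centred walk, $J\psi$ takes the place of the de Haan function in \cite[Theorem 3.1]{DK}.

\begin{theorem}\label{centred}
Let $S_1$ be non-arithmetic with mean $0$ and variance $\sigma^2\in(0,\infty)$. Let $f=\widehat u$ for a tail function $u$. Suppose that $f(y)=o(y)$ as $y\to\infty$ and that \eqref{reneq} holds with $\psi$ integrable on $(0,\infty)$. Then for every $\eps>0$ there is $C$ such that
\[
\big|f(y)-2\sigma^{-2}J\psi(y)\big|\leq\eps\,J|\psi|(y)+C,\qquad y\geq0.
\]
\end{theorem}

Both theorems are proved in Section \ref{proofs}.

\section{Discounted tree sums}
\subsection{Notation and assumptions}
We write $q(x)=\P(B>x)$, $r(x)=\P(R>x)$ and $R'=\sup_iA_iR_i$, so that $R=\max\{B,R'\}$. The function in the integral test is
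\[
h(x)=\E\big[e^{-Z}\,\#\{v:1/x<\Pi_v\leq1\}\big].
\]
Let $W=\sum_iA_i^\a$ and $\widetilde W=\sum_iA_i^\a\log_+(1/A_i)$. The $L\log L$-type conditions, which are assumed only where stated, are:
\begin{itemize}
\item[(C-1)] $\E S_1>0$ and $\E W\log_+W<\infty$,
\item[(C-2)] $\E S_1=0$, $\sigma^2=\E S_1^2<\infty$ and $\E W\log_+^2W+\E\widetilde W\log_+\widetilde W<\infty$.
\end{itemize}
Under (C-1), $Z$ is a multiple of the limit of the additive martingale \cite{Lyo}. Thus $\E Z<\infty$ and $\ell$ is bounded. Under (C-2), $Z$ is a multiple of the limit of the derivative martingale \cite{Aid}, and $\E[Z;Z\leq x]\sim c\log x$ by \cite{BIM}. Thus $\ell(x)/\log x$ has a positive finite limit.

Put $\chi=\widehat{\Delta w}$. By \eqref{lin}, for the walk started at $y=0$,
\[
\E\sum_{j<n\wedge\tau}\chi(S_j)=\E\,\widehat w(S_{n\wedge\tau})-\widehat w(0).
\]
The right side is bounded in $n$ under (C-1), and by \eqref{ost} also under (C-2). In both cases \eqref{lower} gives
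\begin{equation}\label{chi}
\int\chi(t)G(0,\dd t)<\infty\qquad\mbox{and}\qquad\int_0^\infty\chi(t)\dd t<\infty.
\end{equation}

We record two first moment bounds. The second is a crude form of the local time estimates of \cite{AHS}.

\begin{proposition}\label{moment}
Assume {\rm(A-1)} and {\rm(A-2)}.
\begin{itemize}
\item[\rm(i)] Let $\Phi\geq0$ be a function of the labels with $\E\Phi^\a<\infty$. Then a.s.\ only finitely many $v$ satisfy $\Pi_v\Phi_v>1$.
\item[\rm(ii)] Almost surely, for all large integers $t$, every ray has fewer than $t^4$ vertices with $\Pi_v\geq e^{-t}$.
\end{itemize}
\end{proposition}
\begin{proof}
Call $v$ \emph{$y$-admissible} if $\Pi_{v'}\leq e^y$ for all $v'\preceq v$. Almost surely all vertices are $y$-admissible for large $y$.

(i) By \eqref{mto} and \eqref{greenb}, the mean number of $y$-admissible $v$ with $\Pi_v\Phi_v>1$ is at most
\[
\int e^{\a(t-y)}\P(\Phi>e^{t-y})G(y,\dd t)\leq C(1+y)\E\Phi^\a<\infty.
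\]

(ii) From any starting point, the mean number of visits of the walk to $[0,2t]$ before $\tau$ is at most $Ct^2$, by \eqref{greenb}. By the Markov property, the probability of $k$ such visits is at most $2e^{-ck/t^2}$. Consider the $t$-admissible vertices which are the $k$-th on their line of descent to satisfy $\Pi_v\geq e^{-t}$. By \eqref{mto}, their mean number is at most $2e^{\a t-ck/t^2}$. Take $k=t^4$ and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Existence}
\begin{theorem}\label{exist}
Assume {\rm(A-1)--(A-3)}. The following are equivalent.
\begin{itemize}
\item[\rm(i)] Equation \eqref{main} has a solution, that is, $D<\infty$ a.s.
\item[\rm(ii)] $R<\infty$ a.s.
\item[\rm(iii)] Almost surely, $\sum_vq(x/\Pi_v)<\infty$ for some $x>0$.
\item[\rm(iv)] $\E h(B/b)<\infty$ for some $b>0$.
\end{itemize}
These conditions hold if $\E B^\a<\infty$. Under {\rm(C-1)} or {\rm(C-2)} they are equivalent to $\E B^\a<\infty$.
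\end{theorem}

\begin{remark}
\begin{enumerate}
\item Solvability depends only on the law of $B$ and the law of $(A_i)$, and not on how they are coupled.
\item In Athreya's model, $A_i=a\Ind{i\leq N}$ with $0<a<1$ and $1<\E N<\infty$. Let $c_n$ be the Seneta--Heyde constants of the Galton--Watson process \cite{Hey}. Then {\rm(iii)} reads $\sum_nc_n\P(B>a^{-n})<\infty$. If $\E N\log_+N=\infty$, then $c_n=o(a^{-\a n})$, so some $B$ with $\E B^\a=\infty$ pass the test.
\end{enumerate}
\end{remark}

\begin{proof}
\emph{Step 1: {\rm(ii)}$\iff${\rm(iii)}.} Enumerate $\V$ so that each vertex comes after its ancestors. Given the earlier labels, the event $\{\Pi_vB_v>x\}$ has probability $q(x/\Pi_v)$. By L\'evy's conditional Borel--Cantelli lemma, a.s.\ finitely many of these events occur exactly when $\sum_vq(x/\Pi_v)<\infty$. On the other hand, $R<\infty$ exactly when finitely many occur for some integer $x$.

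\emph{Step 2: the tail of $R$.} Under (ii), $r$ is a tail function with $r\geq Tr$. Theorem \ref{comp} and \eqref{potter} give $r(bx)\leq Cb^{-\a/2}w(x)$ for $b,x\geq1$. By \eqref{ell1} we may fix $b\geq1$ such that
\begin{equation}\label{rb}
r(bx)\leq\tfrac12x^{-\a}\ell_1(x)\leq\tfrac12w(x),\qquad x\geq1.
\end{equation}

\emph{Step 3: {\rm(i)}$\iff${\rm(ii)}.} Clearly $R\leq D$. Assume (ii) and fix $\delta\in(0,1/3)$. We claim that
\begin{equation}\label{escape}
\E\big[Ze^{-s^\a Z};\,sR\leq\eps\big]\geq c\,\eps^\delta\,\E\big[Ze^{-s^\a Z}\big],\qquad 0<\eps\leq1,\quad0<s\leq\eps/b.
\end{equation}
Indeed, put $x=\eps/(bs)$, so that $1\leq x\leq1/s$. Since $Ze^{-x^{-\a}Z}\leq x^\a$, the left side is at least
\[
\E\big[Ze^{-x^{-\a}Z};\,R\leq bx\big]\geq\ell_1(x)-x^\a r(bx)\geq\tfrac12\ell_1(x).
\]
By \eqref{potter} for $\ell_1$, this is at least $c(xs)^\delta\ell_1(1/s)$, which proves \eqref{escape}.

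Call $v$ \emph{$\eps$-big} if $\Pi_vB_v>\eps$. Call $v$ \emph{marked} if its parent is $\eps$-big and $0<\Pi_v\leq\eps/b$. Let $\cL_k$ be the set of marked vertices with exactly $k-1$ marked strict ancestors. It is a stopping line. Let
\[
U_k=\sum_{v\in\cL_k}\Pi_v^\a Z_v\leq Z.
\]
If $v\in\cL_k$ has a descendant in $\cL_{k+1}$, then $\Pi_vR_v>\eps$. Therefore
\[
U_{k+1}\leq\sum_{v\in\cL_k}\Pi_v^\a Z_v\Ind{\Pi_vR_v>\eps}.
\]
For a fixed $v$, the event $\{v\in\cL_k\}$ and the variables $\Pi_v$ and $Z-\Pi_v^\a Z_v$ are determined by the labels outside the subtree of $v$. Condition on these labels, apply \eqref{escape} with $s=\Pi_v$, and sum over $v$. This gives $\E[e^{-Z}U_{k+1}]\leq(1-c\eps^\delta)\E[e^{-Z}U_k]$, and so
\begin{equation}\label{geom}
\E[e^{-Z}U_k]\leq\exp(-c\eps^\delta(k-1)).
\end{equation}

Thus the rays with many marked vertices have small $\mu$-mass. We now show that with high probability there are none. By the branching property at $\cL_k$ and \eqref{rb},
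\begin{align*}
\P(\cL_{k+1}\neq\emptyset)&\leq\E\Big[1-\prod_{v\in\cL_k}\big(1-r(\eps/\Pi_v)\big)\Big]
\leq\E\Big[1-\prod_{v\in\cL_k}\big(1-w(\eps/(b\Pi_v))\big)\Big]\\
&=\E\big[1-\exp(-(b/\eps)^\a U_k)\big]
\leq\P(Z>z)+(b/\eps)^\a e^{z}\,\E[e^{-Z}U_k]
\end{align*}
for every $z\geq1$. Here $\P(Z>z)\leq2w(z^{1/\a})\leq Cz^{-1/2}$. Take $\eps=e^{-j}$, $z=e^{\delta j}$ and $k=\lceil e^{3\delta j}\rceil$. By \eqref{geom} the bound is summable in $j$. Hence a.s., for all large $j$, no ray has more than $\lceil e^{3\delta j}\rceil$ marked vertices.

On a ray, the successor of an $\eps$-big vertex is marked, or has $\Pi_v>\eps/b$, or has $\Pi_v=0$. The last case occurs at most once, and Proposition \ref{moment}(ii) bounds the second. So there is an a.s.\ finite $j_0$ such that for $j\geq j_0$ no ray has more than $2e^{3\delta j}$ vertices which are $e^{-j}$-big. Consequently
\[
D\leq2e^{3\delta j_0}R+\sum_{j\geq j_0}2e^{3\delta(j+1)}e^{-j}<\infty.
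\]

\emph{Step 4: {\rm(iii)}$\iff${\rm(iv)}.} By Fubini's theorem,
\begin{equation}\label{fub}
\E h(B/b)=\E\Big[e^{-Z}\sum_vq(b/\Pi_v)\Ind{\Pi_v\leq1}\Big].
\end{equation}
Only finitely many $v$ have $\Pi_v>1$, by Proposition \ref{moment}(i) with $\Phi=1$. Thus (iv) implies (iii).

For the converse we may assume that $B$ is independent of $(A_i)$, since this changes neither (iii) nor (iv). Take $b$ as in \eqref{rb}. Call $v$ \emph{large} if $\Pi_v\leq1$ and $\Pi_vB_v>b$. Let $\pi(s)$ be the probability that no vertex is large after all $\Pi_v$ are multiplied by $s$. We claim that
\begin{equation}\label{pi}
\pi(s)\geq\E e^{-s^\a Z},\qquad s\geq0.
\end{equation}
For $s\leq1$ we have $\pi(s)\geq1-r(b/s)\geq1-w(1/s)$, as required. For $s>1$ let $\cL$ be the stopping line of the first vertices with $s\Pi_v\leq1$. Then
\[
\pi(s)=\E\prod_{v\in\cL}\pi(s\Pi_v)\geq\E\exp\Big(-s^\a\sum_{v\in\cL}\Pi_v^\a Z_v\Big)\geq\E e^{-s^\a Z}.
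\]

Let $E_v$ be the event that $v$ is large and every other large vertex is an ancestor of $v$. These events are disjoint. Let $\partial v$ be the set of vertices which are off the path from the root to $v$ and whose parents are on it. Then $Z=\sum_{v'\in\partial v}\Pi_{v'}^\a Z_{v'}$. Conditioning on the weights attached to the vertices of the path and using \eqref{pi}, we obtain
\[
\P(E_v)=\E\Big[q(b/\Pi_v)\Ind{\Pi_v\leq1}\prod_{v'\in\partial v}\pi(\Pi_{v'})\Big]\geq\E\big[q(b/\Pi_v)\Ind{\Pi_v\leq1}e^{-Z}\big].
\]
Summing over $v$ and using \eqref{fub} gives $\E h(B/b)\leq1$.

\emph{Step 5: the moment condition.} If $\E B^\a<\infty$, then (ii) follows from Proposition \ref{moment}(i). Conversely, assume (iii) and one of (C-1), (C-2). Again let $B$ be independent of $(A_i)$, and put $u(x)=r(bx)\Ind{x\geq1}$. By \eqref{rb}, $u\leq w$, and for $x\geq1$,
\[
u(x)=\P(R'>bx)+q(bx)\P(R'\leq bx)\geq Tu(x)+\tfrac12q(bx).
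\]
Since $\Delta u\leq\Delta w$, \eqref{lin} gives
\[
\widehat u(y)\geq\E\,\widehat u(y+S_1)-\chi(y)+\tfrac12e^{\a y}q(be^y),\qquad y\geq0.
\]
Iterating this up to time $\tau$ and using \eqref{chi}, we find
\[
\tfrac12\int e^{\a t}q(be^t)G(0,\dd t)\leq\widehat u(0)+\int\chi(t)G(0,\dd t)<\infty.
\]
By \eqref{lower}, $\E B^\a<\infty$.
\end{proof}

The next result concerns weights for which (A-2) or (A-3) may fail. Its second part uses the observation from \cite{DK} that $\min\{B,R'\}$ is much lighter than $B$ and $R'$.

\begin{proposition}\label{rest}
Assume {\rm(A-1)} and $\P(B>0)>0$.
\begin{itemize}
\item[\rm(i)] If {\rm(A-2)} fails and $\P(\sup_iA_i>1)>0$, then \eqref{main} has no solution.
\item[\rm(ii)] If {\rm(A-2)} holds and $B$ is independent of $(A_i)$, then conditions {\rm(i)--(iii)} of Theorem \ref{exist} are equivalent.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\varphi_K$ and $T_K$ correspond to the weights $A_i\Ind{i\leq K,\,1/K\leq A_i\leq K}$. The functions $\varphi_K$ are finite and continuous, and they increase to $\varphi$.

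(i) For large $K$, $\varphi_K(s)$ grows exponentially in $s$. The sets $\{s\geq0:\varphi_K(s)\leq1\}$ are then compact and decrease to the empty set, so one of them is empty. For this $K$ we have $\inf_{s>0}s^{-1}\log\varphi_K(s)>0$. By the Hammersley--Kingman--Biggins theorem \cite[Theorem 1.3]{Shi}, this infimum is the exponential growth rate of the largest truncated product, on survival. So $\sup_{|v|=n}\Pi_v\to\infty$ with some probability $p>0$. A solution $X$ dominates $\sup_{|v|=n}\Pi_vX_v$ in law. Hence $\P(X>x)\geq p\,\P(X>0)>0$ for all $x$, which is impossible.

(ii) Step 1 above did not use (A-3), so it suffices to deduce $D<\infty$ from $R<\infty$. For large $K$ the truncated weights satisfy (A-1)--(A-3), with exponents $\a_K\uparrow\a$. Since $r\geq T_Kr$, Theorem \ref{comp} gives $r(x)=O(x^{-s})$ for every $s<\a$. By independence, $B'=\min\{B,R'\}$ has tail at most $r^2$, and so $\E(B')^{3\a/2}<\infty$. Proposition \ref{moment}(i) shows that $Y=\sup_v\Pi_v^{2/3}B_v'$ is finite.

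Now $B_v=R_v-R_v'+B_v'$, and $\Pi_vR_v'\geq\Pi_{vi}R_{vi}$ for every $i$. The sum along a ray therefore telescopes:
\[
\Sigma(\xi)\leq R+\sum_{v\in\xi}\Pi_vB_v'\leq R+Y\sum_{v\in\xi}\Pi_v^{1/3}.
\]
The last sum is bounded in $\xi$ by Proposition \ref{moment}(ii).
\end{proof}

\begin{remark}\label{scope}
If $\varphi(0)\leq1$, the vertices with $\Pi_v>0$ form a finite tree or a single ray, and the second case is covered by \cite{GM}. Suppose that $1<\varphi(0)<\infty$ and $\E\#\{i:A_i=1\}<1$. If $\sup_iA_i\leq1$ a.s., then {\rm(A-2)} holds by dominated convergence. Hence Theorem \ref{exist} and Proposition \ref{rest}{\rm(i)} decide existence for every such law.

We give no criterion in two cases: when $\sup_iA_i\leq1$ a.s.\ and {\rm(A-2)} fails, and when $\varphi$ is infinite on $[0,\a)$ and $B$ depends on the weights. The description of all solutions below requires {\rm(A-3)} and non-arithmetic weights.
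\end{remark}

\subsection{The set of solutions}
In \eqref{Fc} we use the conventions $0^{-\a}=\infty$ and $0\cdot\infty=0$.

\begin{theorem}\label{all}
Assume {\rm(A-1)--(A-3)}, that $S_1$ is non-arithmetic, and that the conditions of Theorem \ref{exist} hold. Then the solutions of \eqref{main} are exactly the laws $F_c$, $c\geq0$, and these are distinct. Moreover, $\P(D>x)=o(w(x))$.
\end{theorem}
\begin{proof}
Let $\Xi(x)$ be the random variable under the expectation in \eqref{Fc}, including the indicator. It is a distribution function in $x$. Decomposing $D$, $\Sigma$ and $\mu$ at the first generation gives
\[
\Xi(x)=\Ind{B\leq x}\prod_{i:A_i>0}\Xi_i\big((x-B)/A_i\big).
\]
Taking expectations shows that $F_c$ is a solution. If $\P(D<x,\,Z>0)>0$, then $F_c(x)$ is strictly decreasing in $c$, so these solutions are distinct.

For the converse we adapt the multiplicative martingales of \cite{BK,ABM}. Let $F$ be a solution and $u=1-F$. Then $u\geq Tu$. By Theorem \ref{comp}, $u(x)\leq Cx^{-\theta}$, so $\sum_{|v|=k}u(x/\Pi_v)<\infty$ a.s.\ for every $k$. This justifies passing to the limit in products over a fixed generation. In particular, the decreasing limit $u_\infty$ of $T^nu$ satisfies $Tu_\infty=u_\infty$. Thus it has the form \eqref{homog} for some $c\geq0$.

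Let $\mathcal F_n$ be generated by the labels with $|v|<n$. For $x>0$, the products $P_n(x)=\prod_{|v|=n}F(x/\Pi_v)$ form a bounded submartingale. Its limit $P_\infty(x)$ satisfies
\[
\E[P_\infty(x)\mid\mathcal F_k]=\lim_{n\to\infty}\prod_{|v|=k}\big(1-T^nu(x/\Pi_v)\big)=\E[\exp(-cx^{-\a}Z)\mid\mathcal F_k]
\]
for all $k$. Hence $P_\infty(x)=\exp(-cx^{-\a}Z)$. The same holds in every subtree. By monotonicity in $x$, a.s.\ for all $v$ and all $x>0$,
\begin{equation}\label{Pn}
P_n^v(x):=\prod_{|v'|=n,\ v'\succeq v}F(x/\Pi_{v'})\longrightarrow\exp(-cx^{-\a}\Pi_v^\a Z_v).
\end{equation}

Apply this first to the law of $D$, and call the constant $c_0$. The variables $\Lambda_k=\sup_{|v|=k}\Pi_vD_v$ decrease to a limit $\Lambda$, and $P_k(x)=\P(\Lambda_k\leq x\mid\mathcal F_k)$. If $x$ is not an atom of $\Lambda$, this converges in $L^1$ to $\Ind{\Lambda\leq x}$. So $\exp(-c_0x^{-\a}Z)$ takes only the values $0$ and $1$. This forces $c_0=0$ and $\Lambda=0$ a.s. The second part of Theorem \ref{comp} now gives $\P(D>x)=o(w(x))$.

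Return to a general $F$, and put $\Sigma_v^-=\sum_{v'\prec v}\Pi_{v'}B_{v'}$ and $\Sigma_v^+=\Sigma_v^-+\Pi_vD_v\leq D$. Iterating \eqref{main} yields $F(x)=\E Q_n$, where
\[
Q_n=\prod_{|v|=n}F\big((x-\Sigma_v^-)/\Pi_v\big)
\]
and $F(a/0)$ means $\Ind{a\geq0}$. On $\{D>x\}$ we have $Q_n=0$ for large $n$. On $\{D<x\}$, for $n\geq k$,
\[
\prod_{|v|=k}P_n^v(x-\Sigma_v^+)\leq Q_n\leq\prod_{|v|=k}P_n^v(x-\Sigma_v^-).
\]
The numbers $-\log P_n^v(x-\Sigma_v^\pm)$ are dominated by $-\log P_n^v(x-D)$. By \eqref{Pn} at the root, the sum of the latter over $|v|=k$ converges to the sum of their limits. Generalized dominated convergence shows that the two bounds on $Q_n$ tend to
\[
\exp\Big(-c\sum_{|v|=k}(x-\Sigma_v^\pm)^{-\a}\Pi_v^\a Z_v\Big).
\]
For a ray $\xi$ through $v$ we have $|\Sigma_v^\pm-\Sigma(\xi)|\leq\Lambda_k$, and $\Lambda_k\to0$. Hence $Q_n\to\Xi(x)$ on $\{D\neq x\}$. So $F=F_c$ outside the atoms of $D$, and then everywhere by right-continuity.
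\end{proof}

\subsection{The tail in the boundary case}
Put
\[
L(x)=\E[B^\a;B>x],\qquad\widetilde L(x)=\int_1^xL(t)\frac{\dd t}{t}=\E\big[B^\a\log_+\min\{B,x\}\big],\qquad x\geq1.
\]

\begin{theorem}\label{tail}
Assume {\rm(A-1)--(A-3)}, {\rm(C-2)} and that $S_1$ is non-arithmetic. If $\E B^\a<\infty$ and $\E B^\a\log_+B=\infty$, then
\[
x^\a\P(D>x)\sim\frac{2}{\a\sigma^2}\widetilde L(x),\qquad x\to\infty.
\]
\end{theorem}
\begin{proof}
Let $u(x)=\P(D>x)$, $f=\widehat u$ and $M=\sup_iA_iD_i$. Then $D=B+M$, and $M$ has tail $Tu$. By Theorem \ref{all}, $f(y)=o(y)$. As in \cite{DK}, we separate the tail of $B$ from the rest of $\psi$. By \eqref{lin}, $f$ satisfies \eqref{reneq} with $\psi=\psi_B+\psi_1-\psi_2$, where
\begin{align*}
\psi_B(t)&=e^{\a t}q(e^t),\qquad\psi_2=\widehat{\Delta u}\geq0,\\
\psi_1(t)&=e^{\a t}\big(\P(B\vee M\leq e^t<B+M)-\P(B\wedge M>e^t)\big).
\end{align*}
Let $\Gamma(y)=1+\widetilde L(e^y)$ for $y\geq0$. This function is concave and increases to infinity. The function $\psi_B$ is integrable, and integration by parts gives
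\begin{equation}\label{JB}
J\psi_B(y)=\a^{-1}\Gamma(y)+O(1).
\end{equation}

Next we estimate $\psi_1$. By Fubini's theorem, $\a\int_0^\infty(1+y\wedge t)|\psi_1(t)|\dd t\leq\E\Theta$, where
\[
\Theta=\big(1+y\wedge\log_+(B+M)\big)\big((B+M)^\a-(B\vee M)^\a+(B\wedge M)^\a\big).
\]
Let $\gamma=\a\wedge1$ and $\eta\in(0,1)$. Then $\E[\Theta;M\leq\eta B]\leq C\eta^\gamma\Gamma(y)$, with $C$ independent of $\eta$. On $\{M>\eta B\}$ we have
\[
\Theta\leq C_\eta B^\gamma M^{\a-\gamma}(1+\log_+M).
\]
Put $B_*=\max\{\eta B,e\}$. The right side is bounded on $\{\eta B<M\leq B_*\}$. Since $u(x)\leq Cx^{-\a}(1+\log_+x)$ for all $x>0$,
\[
\P\big(M>x\mid B,(A_i)\big)\leq Cx^{-\a}(W\log x+\widetilde W),\qquad x\geq e.
\]
Splitting according to $M\in(2^jB_*,2^{j+1}B_*]$, we obtain
\begin{align*}
\E[\Theta;M>B_*]&\leq C_\eta\sum_{j\geq0}2^{-j\gamma}\,\E\big[W(j+\log B_*)^2+\widetilde W(j+\log B_*)\big]\\
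&\leq C_\eta\,\E\big[W\log^2B_*+\widetilde W\log B_*\big].
\end{align*}
This is finite by (C-2). Indeed, $W\log^2B_*\leq CW\log_+^2W+B_*^{\a/2}\log^2B_*$, and similarly for $\widetilde W$. Since $\eta$ is arbitrary, $\psi_1$ is integrable and
\begin{equation}\label{J1}
J|\psi_1|(y)=o(\Gamma(y)).
\end{equation}

It remains to treat $\psi_2$, which is locally bounded. Let $\eps_t=\sup_{s\geq t/2}f(s)/\widehat w(s)$, so that $\eps_t\to0$. The function $u'=u\Ind{[e^{t/2},\infty)}$ satisfies $u'\leq\eps_tw$ and $Tu'\leq Tu$. By \eqref{lin}, for large $t$,
\begin{equation}\label{psi2}
\psi_2(t)\leq\eps_t\chi(t)+\P(S_1<-t/2)\sup_{s<t/2}f(s).
\end{equation}
The function $\chi_1(t)=\chi(t)+t\,\P(S_1<-t/2)$ is integrable on $(0,\infty)$, by \eqref{chi} and $\sigma^2<\infty$. So $\psi_2$ is integrable, and Theorem \ref{centred} applies.

Using it with $\eps=\sigma^{-2}$, together with $\psi_2\geq0$, \eqref{JB} and \eqref{J1}, we first get $f\leq C\Gamma$ on $[0,\infty)$. Now $\Gamma(s)/s$ is nonincreasing and $\widehat w(s)\geq cs$ for $s\geq0$. Thus \eqref{psi2} improves to $\psi_2(t)\leq C\chi_1(t)\Gamma(t)/t$ for large $t$. The ratio $(y\wedge t)\Gamma(t)/(t\,\Gamma(y))$ is at most $1$ and tends to $0$ as $y\to\infty$. By dominated convergence, $J\psi_2(y)=o(\Gamma(y))$. A second application of Theorem \ref{centred} gives $f(y)\sim2\Gamma(y)/(\a\sigma^2)$.
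\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Theorem \ref{comp}]
Comparing solutions at first passage levels is an idea of Biggins and Kyprianou \cite{BK}. We implement it with a Markov chain, whose overshoots are controlled by Potter's bound.

For $y\in\R$ let $p_i=w(e^y/A_i)$ and
\[
\mathcal Kg(y)=\frac{1}{w(e^y)}\,\E\sum_ig(y-\log A_i)\,p_i\prod_{j<i}(1-p_j).
\]
By \eqref{first} and $Tw=w$, this is a Markov kernel. Let $(Y_n)$ be the corresponding chain, and let $\rho(y)=\min\{1,u(e^y)/w(e^y)\}$. With $\rho_i=\rho(y-\log A_i)$ we have
\[
u(e^y)\geq Tu(e^y)\geq\E\sum_i\rho_ip_i\prod_{j<i}(1-\rho_jp_j)\geq w(e^y)\,\mathcal K\rho(y).
\]
Hence $\rho\geq\mathcal K\rho$, and $\rho(Y_n)$ is a supermartingale.

Dropping the products in the definition of $\mathcal K$ gives
\[
\mathcal Kg(y)\leq\E\big[g(y+S_1)\ell(e^{y+S_1})\big]/\ell(e^y),\qquad g\geq0.
\]
So, under $\P_y$, the law of $(Y_j-y)_{j\leq n}$ has density at most $\ell(e^{y+S_n})/\ell(e^y)$ with respect to the law of $(S_j)_{j\leq n}$. Let $\nu'=\inf\{n:Y_n>Y_0+1\}$. Since $\ell$ is nondecreasing and $\ell(e^{y+1})\leq e^\a\ell(e^y)$,
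\[
\P_y(\nu'>n)\leq e^\a\,\P(\nu>n)\to0
\]
for every $y$. For $y\geq0$, \eqref{potter} and \eqref{over} give
\begin{equation}\label{jump}
\P_y(Y_{\nu'}-y>t)\leq C\,\E[e^{\kappa S_\nu/2};S_\nu>t]\leq Ce^{-\kappa t/2}.
\end{equation}

Start the chain at any $y$ and iterate the stopping time $\nu'$. This produces visited points $y=y_0<y_1<\ldots$ with gaps larger than $1$. Suppose that they miss a window $[t,t+K]$, where $t>\max\{y,0\}$. One possibility is that the first nonnegative $y_j$ exceeds $t$; its probability tends to $0$ as $t\to\infty$. Otherwise, for some integer $i\geq0$, a nonnegative $y_j$ lies in $[t-i-1,t-i)$ and $y_{j+1}-y_j>K+i$. Each such interval contains at most one $y_j$. By \eqref{jump}, the second possibility has probability at most $C\sum_ie^{-\kappa(K+i)/2}$. We may therefore fix $K$, independent of $y$ and $u$, such that the chain visits $[t,t+K]$ with probability at least $1/2$ for all large $t$.

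Let $\lambda=\limsup_{x\to\infty}u(x)/w(x)$ and $\lambda'=\frac12\min\{1,\lambda\}$. There are arbitrarily large $t$ with $u(e^{t+K})\geq\lambda'w(e^{t+K})$. By the monotonicity of $u$ and $\ell$, we then have $\rho\geq\lambda'e^{-\a K}$ on $[t,t+K]$. Optional stopping at the first visit to this window gives
\begin{equation}\label{harnack}
u(x)\geq\tfrac14e^{-\a K}\min\{1,\lambda\}\,w(x),\qquad x>0.
\end{equation}

If $\lambda=\infty$, then \eqref{harnack} applies with $\lambda=\infty$ to every dilate $u(s\,\cdot)$. This gives $u(s)\geq\frac14e^{-\a K}w(1)$ for all $s$, although $u(s)\to0$. So $\lambda<\infty$. If $\lambda>0$, then $u\geq\eps w$ for some $\eps\in(0,1)$, and hence $T^nu\geq\eps w$ for all $n$. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{centred}]
We first smooth the equation, as in \cite{Gol}. Fix $\delta\in(0,1)$ and put $\bar f(y)=\delta^{-1}\int_0^\delta f(y+s)\dd s$. Define $\bar\psi$ in the same way. Then $\bar f$ and $\bar\psi$ satisfy \eqref{reneq}, so for $y\geq0$,
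\[
\bar f(y)=\E\bar f(y+S_{n\wedge\tau})+\E\sum_{j<n\wedge\tau}\bar\psi(y+S_j).
\]
Since $\bar f(y)=o(y)$ and $\tau<\infty$, \eqref{ost} gives $\E[\bar f(y+S_n);\tau>n]\to0$. Also $\bar f\leq e^\a$ on $(-\infty,0)$. Letting $n\to\infty$, we obtain
\begin{equation}\label{rep}
\bar f(y)=O(1)+\int_0^\infty\psi(t)g(y,t)\dd t,\qquad g(y,t)=\delta^{-1}G\big(y,(t-\delta,t]\big).
\end{equation}
The passage to the limit is justified because $g(y,t)\leq C_\delta(1+y\wedge t)$ by \eqref{greenb}.

By \eqref{green},
\[
g(y,t)=\int_{[(y-t)_+,\,y]}\delta^{-1}H^+\big((t-y+z-\delta,\ t-y+z]\big)H^-(\dd z).
\]
The interval of integration has length $y\wedge t$. By Blackwell's theorem, its $H^-$-measure is asymptotic to $(y\wedge t)/m^-$ as $y\wedge t\to\infty$, uniformly in its position. The integrand is bounded. By Blackwell's theorem again, it is as close to $1/m^+$ as we wish outside an initial part of bounded length. Hence $g(y,t)\sim2\sigma^{-2}(y\wedge t)$ as $y\wedge t\to\infty$. For every $\eps>0$ we therefore have
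\[
\big|g(y,t)-2\sigma^{-2}(y\wedge t)\big|\leq\eps\,(y\wedge t)+C_{\eps,\delta},\qquad y,t\geq0.
\]
Together with \eqref{rep}, this proves the assertion for $\bar f$.

Finally, the monotonicity of $u$ gives $e^{-\a\delta}\bar f(y)\leq f(y)\leq e^{\a\delta}\bar f(y-\delta)$. Moreover, $|J\psi(y)-J\psi(y-\delta)|\leq\int_0^\infty|\psi(t)|\dd t$ for $y\geq1$. Choosing $\delta$ small completes the proof.
\end{proof}

\end{document}
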